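\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nnz}{\textup{nnz}}
\newcommand{\gap}{\textup{gap}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Fair Cuts by Doubling Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(s,t)$-cut in an undirected graph is \emph{$(1+\epsilon)$-fair} if one feasible
$(s,t)$-flow fills all of its edges to at least a $1/(1+\epsilon)$ fraction of their
capacities. Li and Li showed that such a cut can be found in $\tilde O(m/\epsilon)$ time.
We give a simpler algorithm and proof for this theorem, from the same two standard tools:
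a congestion approximator and an area-convexity solver.

The algorithm stores only a vector of vertex potentials. It repeats one step $O(\log n)$
times: double the potentials, and let the solver correct them away from $s$ and $t$. It then
cuts at the largest jump in potential. There are no residual graphs, no intermediate cuts,
and no cases, and the analysis of the loop consists of using one inequality twice.
\end{abstract}

\section{Introduction}

A maximum flow saturates every edge of a minimum cut. An approximately maximum flow and an
approximately minimum cut have this property only on average over the cut edges, which is too
weak for arguments that uncross cuts. Li, Nanongkai, Panigrahi and Saranurak~\cite{LNPS23}
introduced \emph{fair cuts} to restore an edge-by-edge guarantee. They computed a
$(1+\epsilon)$-fair cut in $\tilde O(m/\epsilon^3)$ time, where $\tilde O(\cdot)$ hides
factors polylogarithmic in $n$, and applied it to Steiner min-cut, Gomory--Hu trees and
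expander decomposition.

Li and Li~\cite{LL25} reduced the time to $\tilde O(m/\epsilon)$, the bound that
Sherman~\cite{She17} had obtained for approximate max-flow. Their algorithm maintains a cut
and a flow. Each iteration deletes the nearly saturated cut edges and runs Sherman's solver on
the residual graph of what remains. It then either augments the flow, or rounds the solver's
dual solution to a cut and uncrosses it with the current one. Fleischmann, Li and
Li~\cite{FLL25} adapted this strategy to one-sided fair cuts.

The simplest version of the argument that we know is due to
Vaughn~\cite[Appendix~A]{Vau26}. He keeps one congestion approximator throughout and halves
the total unused capacity of the current cut in each iteration, by finding either more flow or
a better cut. Like its predecessors, his algorithm is organized around a flow-or-cut test,
which must be built from the solver and whose two outcomes must both be analyzed. (A recent
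preprint~\cite{NL26} announces exact max-flow in near-linear time. This would also give a fair
cut, through much heavier machinery that we do not use.)

In this paper, we prove the theorem of Li and Li with no such test.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with polynomially bounded integer capacities, let $s\ne t$ be
vertices, and let $0<\epsilon\le1$. A randomized algorithm finds a $(1+\epsilon)$-fair
$(s,t)$-cut of $G$ in $\tilde O(m/\epsilon)$ time with high probability.\footnote{That is, it
fails with probability at most $n^{-k}$ for any constant $k$ fixed in advance. As in the
earlier work, an arithmetic operation takes unit time.}
\end{theorem}

Our idea is to leave the accuracy of the solver fixed and to magnify the dual solution. Suppose
that a flow and a vector of vertex potentials satisfy complementary slackness up to a total
error $\delta$. Doubling the potentials doubles the error, and one solver call brings it back
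to $\delta$ without moving the potentials of $s$ and $t$. The price is an additive $3\delta$ in
the violation of flow conservation. So the potential drop from $s$ to $t$ grows exponentially,
the violation grows linearly, and the error does not grow at all. After $O(\log n)$ iterations
there is a large jump in potential, and every edge across it must be nearly saturated.

Repairing flow conservation only at the end is taken from~\cite{LL25}. Keeping a single
approximator, and letting each call replace the whole flow, also appear in~\cite{Vau26}.
Rescaling and re-solving at fixed accuracy is the principle behind cost scaling~\cite{GT90}
and iterative refinement for linear programs~\cite{GSW16}. What is new here is the doubling
iteration for fair cuts and its analysis. We do not optimize logarithmic factors, and Vaughn's
bound has fewer of them.

\subsection{Preliminaries}

The graph $G=(V,E)$ has $n$ vertices, $m$ edges, and integer capacities
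$1\le c_{uv}\le n^{O(1)}$. For $C\subseteq V$, we write $\one_C$ for its indicator vector and
$c(\partial C)$ for the total capacity of the edges with exactly one endpoint in $C$. We assume
that $G$ is connected; otherwise we work in the component of $s$, which is itself the answer
if it misses $t$. We also assume $n\ge3$, since for $n=2$ the answer is $\{s\}$.

We measure flow as a signed fraction of capacity. Orient the edges arbitrarily. A \emph{flow}
is any vector $x\in\R^E$; it sends a net amount $c_{uv}x_{uv}$ from $u$ to $v$, with the
convention $x_{vu}=-x_{uv}$. Its \emph{congestion} is $\|x\|_\infty$, and it is
\emph{feasible} if $\|x\|_\infty\le1$. It is an \emph{$(s,t)$-flow} if its net outflow is zero
at each vertex other than $s$ and $t$.

\begin{definition}[\cite{LNPS23}]
Let $\beta\ge1$, and let $S\subseteq V$ contain $s$ but not $t$. The cut $(S,V\setminus S)$ is
\emph{$\beta$-fair} if some feasible $(s,t)$-flow $x$ has $x_{uv}\ge1/\beta$ on every edge
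$uv$ with $u\in S$ and $v\notin S$.
\end{definition}

A minimum cut is $1$-fair and can be found in $O(n^2m)$ time~\cite{Din70}. This proves
Theorem~\ref{thm:main} for $\epsilon<1/n^2$, so we assume $\epsilon\ge1/n^2$ from now on.

For a vector of \emph{potentials} $\phi\in\R^V$, define $\nabla\phi\in\R^E$ by
$(\nabla\phi)_{uv}=c_{uv}(\phi(u)-\phi(v))$. In particular,
$\|\nabla\one_C\|_1=c(\partial C)$, and $\ip{\nabla\one_C}{x}$ is the net flow that $x$ sends
out of $C$. The error in complementary slackness between $\phi$ and a feasible flow $x$ is
\begin{equation}\label{eq:gap}
\gap(\phi,x):=\|\nabla\phi\|_1-\ip{\nabla\phi}{x}
=\sum_{uv\in E}c_{uv}\Big(|\phi(u)-\phi(v)|-x_{uv}\big(\phi(u)-\phi(v)\big)\Big).
\end{equation}
Each term of the sum is nonnegative and independent of the orientation of its edge.

\section{Fair Cut Algorithm}\label{sec:algorithm}

This section proves Theorem~\ref{thm:main} from the following statement. Part~(a) is the
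standard congestion approximator, applied with $s$ and $t$ merged, and part~(b) is the standard
box-simplex solver in our notation. Section~\ref{sec:tools} gives the translation.

\begin{restatable}{theorem}{Tools}\label{thm:tools}
In $\tilde O(m)$ time we can compute, with high probability, a family $\cC$ of nonempty subsets
of $V\setminus\{s,t\}$, of total size $O(n\log n)$, such that the matrix
$A\in\R^{\cC\times E}$ with rows $\nabla\one_C/c(\partial C)$ has the following properties.
Here $\alpha\ge1$ is a known bound of order $(\log n)^{O(1)}$.
\begin{enumerate}[(a)]
\item For every flow $x$, there is an $(s,t)$-flow $x'$ with
$\|x-x'\|_\infty\le\alpha\|Ax\|_\infty$.
\item Given any $w\in\R^E$ and $0<\delta\le1$, we can find in $O(m\log^2n/\delta)$ time a
feasible flow $x$ and a vector $y\in\R^{\cC}$ with $\|y\|_1\le1$ such that
\[ \|w-A^\top y\|_1\le\ip{w}{x}-\|Ax\|_\infty+\delta . \]
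\end{enumerate}
\end{restatable}

Let $W$ be the total capacity of $G$, and set
\[ \eta=\epsilon/5,\qquad L=\lceil\log_2(nW/\eta)\rceil=O(\log n),\qquad
\delta=\eta/(3\alpha L). \]
The algorithm is as follows.

\begin{enumerate}
\item Compute $\cC$ by Theorem~\ref{thm:tools}, and let $\phi_0=(\delta/W)\one_{\{s\}}$.
\item For $i=1,\ldots,L$, call Theorem~\ref{thm:tools}(b) with $w_i=2\nabla\phi_{i-1}$ and
$\delta$ to obtain $x_i$ and $y_i$, and set
\[ \phi_i=2\phi_{i-1}-\sum_{C\in\cC}\frac{y_i(C)}{c(\partial C)}\,\one_C . \]
\item Sort the values of $\phi_L$ that lie in $[\phi_L(t),\phi_L(s)]$, and let $a<b$ be
consecutive values with the largest difference. Output $S=\{v\in V:\phi_L(v)\ge b\}$.
\end{enumerate}

The $L$ solver calls take $O(Lm\log^2n/\delta)=\tilde O(m/\epsilon)$ time in total, and
everything else takes $\tilde O(m)$ time. The flows $x_i$ are needed only in the analysis,
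where we also put $x_0=0$.

Fix $i\ge1$. The update gives $\nabla\phi_i=w_i-A^\top y_i$, so the guarantee of the solver
reads $\|\nabla\phi_i\|_1\le\ip{w_i}{x_i}-\|Ax_i\|_\infty+\delta$. Also,
$\ip{y_i}{Ax}\le\|Ax\|_\infty$ for any $x$, because $\|y_i\|_1\le1$. Hence every feasible flow
$x$ satisfies
\begin{equation}\label{eq:key}
\ip{w_i}{x}-\|Ax\|_\infty\;\le\;\ip{\nabla\phi_i}{x}\;\le\;\|\nabla\phi_i\|_1
\;\le\;\ip{w_i}{x_i}-\|Ax_i\|_\infty+\delta .
\end{equation}
We use this once with the new flow and once with the previous flow.

\begin{lemma}\label{lem:gap}
For $0\le i\le L$, we have $\gap(\phi_i,x_i)\le\delta$.
\end{lemma}
\begin{proof}
For $i=0$, the gap is $\|\nabla\phi_0\|_1=\delta\,c(\partial\{s\})/W\le\delta$. For $i\ge1$,
take $x=x_i$ in~\eqref{eq:key}. The two outer expressions differ by $\delta$, so the two inner
ones differ by at most $\delta$.
\end{proof}

\begin{lemma}\label{lem:violation}
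For $1\le i\le L$, we have $\|Ax_i\|_\infty\le\|Ax_{i-1}\|_\infty+3\delta$.
\end{lemma}
\begin{proof}
Take $x=x_{i-1}$ in~\eqref{eq:key} and compare the outer expressions. Since
$\ip{w_i}{x_i}\le\|w_i\|_1$ and $w_i=2\nabla\phi_{i-1}$,
\[ \|Ax_i\|_\infty-\|Ax_{i-1}\|_\infty\le\|w_i\|_1-\ip{w_i}{x_{i-1}}+\delta
=2\,\gap(\phi_{i-1},x_{i-1})+\delta, \]
which is at most $3\delta$ by Lemma~\ref{lem:gap}.
\end{proof}

The next lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:fair}
If $\cC$ satisfies Theorem~\ref{thm:tools}, then $(S,V\setminus S)$ is a $(1+\epsilon)$-fair
$(s,t)$-cut.
\end{lemma}
\begin{proof}
No set in $\cC$ contains $s$ or $t$, so their potentials simply double in every iteration.
Thus $\phi_L(t)=0$ and $\phi_L(s)=2^L\delta/W\ge n\delta/\eta$. There are at most $n$ values of
$\phi_L$, so $b-a\ge\delta/\eta$. Moreover, $s\in S$ and $t\notin S$.

Consider an edge $uv$ with $u\in S$ and $v\notin S$. Then $\phi_L(u)\ge b$ and
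$\phi_L(v)\le a$. Keeping only the term of this edge in~\eqref{eq:gap}, and using $c_{uv}\ge1$
and Lemma~\ref{lem:gap}, we get
\[ (\delta/\eta)\big(1-(x_L)_{uv}\big)\le\gap(\phi_L,x_L)\le\delta,
\qquad\text{so}\qquad (x_L)_{uv}\ge1-\eta . \]

By Lemma~\ref{lem:violation}, $\|Ax_L\|_\infty\le3L\delta=\eta/\alpha$.
Theorem~\ref{thm:tools}(a) therefore gives an $(s,t)$-flow $x'$ with
$\|x_L-x'\|_\infty\le\eta$. The $(s,t)$-flow $x'/(1+\eta)$ is feasible, and on every edge $uv$
as above it is at least
\[ \frac{1-2\eta}{1+\eta}\ge\frac1{1+5\eta}=\frac1{1+\epsilon}, \]
where the inequality holds because $\eta\le1/5$.
\end{proof}

\section{Box-Simplex Games on a Congestion Approximator}\label{sec:tools}

It remains to derive Theorem~\ref{thm:tools}, which we repeat here.

\Tools*

We use two published results, neither of which involves fair cuts. The first is the
hierarchical congestion approximator of R\"acke, Shah and T\"aubig, with the running time
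obtained by Peng. It is the approximator used in~\cite{She17,LL25}. A \emph{demand} is a vector
$d$ on the vertices whose entries sum to zero. We write $d(C)=\sum_{v\in C}d(v)$, and a flow
\emph{routes} $d$ if its net outflow at each vertex $v$ is $d(v)$.

\begin{theorem}[\cite{RST14,Pen16}]\label{thm:approximator}
Given a connected undirected graph with $n$ vertices, $m$ edges and polynomially bounded
integer capacities, a randomized $\tilde O(m)$ time algorithm computes a family $\cC$ of
nonempty proper vertex subsets with the following properties, with high probability. Each vertex
lies in $O(\log n)$ of the sets, and each demand $d$ can be routed with congestion at most
$\alpha\max_{C\in\cC}|d(C)|/c(\partial C)$, where $\alpha=(\log n)^{O(1)}$.
\end{theorem}

The second is Sherman's area-convexity solver~\cite{She17}, in the form given by Jambulapati
and Tian, which is also the form used in~\cite{Vau26}. Let $\Delta^k$ be the probability
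simplex in $\R^k$, and let $\nnz(M)$ count the nonzero entries of a matrix $M$.

\begin{theorem}[Theorem~1 of~\cite{JT23}]\label{thm:solver}
Let $M\in\R^{m\times k}$ have columns of $\ell_1$-norm at most $1$, let $p\in\R^k$ and
$q\in\R^m$, and let $F(x,z)=x^\top Mz-p^\top z+q^\top x$. Given $\delta>0$, a deterministic
algorithm finds $x\in[-1,1]^m$ and $z\in\Delta^k$ with
\[ \max_{z'\in\Delta^k}F(x,z')-\min_{x'\in[-1,1]^m}F(x',z)\le\delta \]
in $O(\nnz(M)\log k/\delta)$ time, in addition to reading the input.
\end{theorem}

Note that the running time does not depend on the magnitude of $q$. This is why doubling does
not slow down the later calls.

\begin{proof}[Proof of Theorem~\ref{thm:tools}]
Let $H$ be $G$ with $s$ and $t$ merged into one vertex and any edge between them dropped. Apply
Theorem~\ref{thm:approximator} to $H$, and replace each of the $O(\log n)$ sets containing the
merged vertex by its complement. This changes neither the edges crossing a set $C$ nor $|d(C)|$
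for any demand $d$. The sets now lie in $V\setminus\{s,t\}$, have total size $O(n\log n)$, and
are crossed by the same edges in $G$ as in $H$. Each edge crosses $O(\log n)$ of them, so $A$
has $O(m\log n)$ nonzero entries and can be written down in $\tilde O(m)$ time. Each row of $A$
has $\ell_1$-norm $1$.

For (a), let $d$ be the demand that $x$ routes when viewed in $H$. Then
$d(C)/c(\partial C)=(Ax)_C$ for all $C\in\cC$, so $d$ is also routed in $H$ by a flow $h$ of
congestion at most $\alpha\|Ax\|_\infty$. View $h$ in $G$, with value zero on any dropped edge.
It has the same net outflow as $x$ at every vertex other than $s$ and $t$, so we can take
$x'=x-h$.

For (b), apply Theorem~\ref{thm:solver} with $M=[\,A^\top\ \ {-A^\top}\,]$, $p=0$ and $q=-w$,
which takes $O(m\log^2n/\delta)$ time. Split its output $z$ into halves $z^+,z^-\in\R^{\cC}$,
and let $y=z^+-z^-$. Then $\|y\|_1\le1$ and $Mz=A^\top y$. Therefore
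\[ \max_{z'}F(x,z')=\|Ax\|_\infty-\ip{w}{x}
\qquad\text{and}\qquad
\min_{x'}F(x',z)=-\|w-A^\top y\|_1 , \]
and the guarantee of Theorem~\ref{thm:solver} is exactly the inequality in (b).
\end{proof}

The witnessing flow can also be computed if it is wanted. Run the algorithm with $2\alpha$ in
place of $\alpha$, and find the flow $h$ for $x=x_L$ by one $\tilde O(m)$ time call to a
$2$-approximate minimum-congestion flow algorithm on $H$~\cite{Pen16,She17}.

\end{document}
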